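# Convergent modal expansions for plasmonic resonators of arbitrary size in the time domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a pulse scattered by a homogeneous Drude particle, for the full Maxwell system and with no restriction on size or frequency. For a generic smooth strictly convex particle, we prove that after an explicit travel time the scattered field equals the sum of its quasi-normal modes, taken in groups. The remainder tends to zero superpolynomially. Without convexity, the expansion holds for almost every size and almost every small deformation of any smooth shape, with Abel weights on the surface plasmons. The proofs combine an analysis of the accumulation points of the resonances with a resolvent bound for particles with a randomly corrugated boundary.

**Mathematics Subject Classification.** 35Q61, 35B34, 35P10.

**Keywords.** Plasmonic resonance, quasi-normal modes, Drude model, random perturbation.

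## 1. Introduction

### 1.1 Position of the problem

The response of an open resonator is often computed as a sum of damped oscillations, the *quasi-normal modes*. In many situations, scattering theory justifies a finite sum with a decaying remainder [9]. The full electromagnetic series has been studied for spheres by separation of variables [6, 13]. For general shapes, the review [15, §2.3] notes that there is no proof that the contour integral at infinity vanishes. Metals raise a second difficulty: their resonances also accumulate at finite frequencies, and each accumulation point carries its own contour integral.

The closest earlier result is that of Ammari, Millien and Vanel [2, Theorems 5.1 and 6.1]; see [4] for scalar waves. For a smooth strictly convex particle of size $\delta$, they approximate the low-frequency part of the field by $N$ perturbed electrostatic modes. They require $\delta<\delta_{\max}(N)$, and their frequency-domain approximation has an error of order $(\omega\delta)^2$. Thus $N$ cannot tend to infinity for a fixed particle.

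### 1.2 Main contributions

We expand the exact field over the true resonances of a fixed particle.

- For a generic strictly convex particle of any size, the grouped modal series converges to the field, with no weights (Theorem 5.1).
- For any smooth shape, almost every size and almost every small random deformation, the series converges once the surface plasmons are given Abel weights (Theorem 5.2).
- For every strictly convex shape in vacuum and all sizes outside a discrete set, a weighted modal sum has arbitrarily high polynomial accuracy, up to an error $O(e^{-At})$ with $A$ arbitrary (Theorem 5.3).

The idea that complex symmetry and small random perturbations control a non-self-adjoint inverse is due to Sjöstrand [16, 17]. Our use of two coupling parameters at a time resembles the a priori bound of Aizenman and Molchanov [1]. Here the perturbation is the *second* shape derivative, which distinguishes polarisations; see [8] for electromagnetic shape calculus. Convexity enters through the ellipticity of the Neumann–Poincaré operator, as in [2, 3, 4]. The weights follow Lidskii [12], and the use of holomorphic dependence on a parameter to exclude exceptional values is in the spirit of [5].

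## 2. Maxwell's equations for a Drude particle

### 2.1 Problem geometry

Let $D\subset\mathbb R^3$ be a bounded connected smooth domain with outward normal $\nu$. *Strictly convex* means convex with positive Gaussian curvature. The particle is non-magnetic and the background constants equal one. Its permittivity and contrast are
$$\varepsilon(\omega)=\varepsilon_\infty-\frac{\omega_p^2}{\omega^2+i\sigma\omega},\qquad \gamma=\frac1{1-\varepsilon},$$
where $\varepsilon_\infty,\omega_p,\sigma>0$. We assume that the surface plasmons are underdamped: $(1+\varepsilon_\infty)\sigma^2<4\omega_p^2$. Then $\gamma$ has simple zeros at $0$ and $-i\sigma$, and $\gamma-\frac12$ has simple zeros at
$$\Omega_\pm=\pm\Big(\frac{\omega_p^2}{1+\varepsilon_\infty}-\frac{\sigma^2}4\Big)^{1/2}-\frac{i\sigma}2 .$$

### 2.2 The volume integral equation

Set $g_\omega(x)=e^{i\omega|x|}/(4\pi|x|)$ and $\mathcal T^\omega u=-(\omega^2+\nabla\operatorname{div})\,g_\omega*u$. For $\Im\omega>0$, this is the Fourier multiplier
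$$\hat\xi\hat\xi^T-\frac{\omega^2}{|\xi|^2-\omega^2}(I-\hat\xi\hat\xi^T),\qquad\hat\xi=\xi/|\xi|.\tag{1}$$
By analyticity, for all $\omega$,
$$(\operatorname{curl}^2-\omega^2)\mathcal T^\omega=-\omega^2,\qquad \mathcal N^\omega:=\mathcal T^\omega-\mathcal T^0=-\operatorname{curl}\,(g_\omega-g_0)*\operatorname{curl}.\tag{2}$$

A subscript $D$ denotes compression to $L^2(D;\mathbb C^3)$. The operator $\mathcal T_D^\omega$ is symmetric for the bilinear form $(u,v)=\int_Du\cdot v$. We write $\langle\cdot,\cdot\rangle$ for the Hermitian product. The *resonances* are the poles of
$$\mathcal R_D(\omega)=(\gamma(\omega)-\mathcal T^\omega_D)^{-1}.$$
A dipole $p$ at $s\notin\overline D$ has incident field $\Phi_{s,p}=\operatorname{curl}^2(g_\omega(\cdot-s)p)$. By the Lippmann–Schwinger equation, its scattered field is $\mathbf Gp=\mathcal T^\omega(1_D\mathcal R_D\Phi_{s,p})$. For $x\notin\overline D$,
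$$p'\cdot\mathbf G(\omega;x,s)p=-(\Phi_{x,p'},\mathcal R_D\Phi_{s,p}).\tag{3}$$

We use three standard properties. Each constant in them depends on finitely many derivatives of $\partial D$.

**(P1)** The space $L^2(D)$ is the orthogonal sum of $\nabla H_0^1$, $\mathbf H_0(\operatorname{div}0)$ and the space $\mathbf W$ of harmonic gradients. The three projections preserve every $H^j(D)$. The operator $\mathcal T^0_D$ equals $1$ and $0$ on the first two spaces. On $\mathbf W$, the normal trace conjugates $\frac12-\mathcal T_D^0$ to the Neumann–Poincaré operator [7]. The latter is pseudodifferential of order $-1$, and is elliptic if $D$ is strictly convex [14].

Let $\mathcal T^e$ equal $1,0,\frac12$ on the three spaces. Then $\mathcal T^0_D-\mathcal T^e$ maps $H^j$ to $H^{j+1}$, and $\wp(\mathcal T^e)=0$ for $\wp(z)=z(z-\frac12)(z-1)$.

**(P2)** For $\Im\kappa\ge-C$, the derivatives of order $j$ of the kernel of $\mathcal N^\kappa$ are $O(|x-y|^{-1-j})$ on bounded sets. Moreover $\mathcal N^\kappa:H^j_{\rm comp}\to H^{j+2}_{\rm loc}$ for $j\in\mathbb Z$, and $\mathcal N_D^\kappa:H^j(D)\to H^{j+2}(D)$ for $j\ge0$. These bounds are polynomial in $1+|\kappa|$, as one sees by iterating piecewise elliptic regularity in $-\Delta(g_\kappa*u)=u+\kappa^2g_\kappa*u$.

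**(P3)** The kernel of $\mathcal T^\omega-\mathcal T^{-\omega}$ is the entire function $-\frac i{2\pi}(\omega^2+\nabla\nabla^T)\frac{\sin\omega|z|}{|z|}$ of $z=x-y$. If $R$ is large, $|\omega|\le4R$ and $n\ge R^2$, it differs from its Taylor polynomial of degree $n$ by $O(e^{-n})$ in every $C^j$ norm on bounded sets.

### 2.3 A rough resolvent estimate

We use the variable $w=\omega$ near infinity and $w=(\omega-\Omega_\pm)^{-1}$ near $\Omega_\pm$. For $R$ a large power of two, $\mathcal A_R$ denotes any of the three annuli $R/2\le|w|\le3R$. Areas and distances in them refer to $w$.

**Proposition 2.1.** *The resolvent is meromorphic outside $\{\Omega_+,\Omega_-,-i\sigma\}$. In $\Im\omega\ge0$ it has no pole except $0$, and $\|\mathcal R_D\|\le|\Im\gamma|^{-1}$ there if $\Re\omega\ne0$. There is an absolute constant $C_0$ such that, for large $R$, the annulus $\mathcal A_R$ contains at most $R^{C_0}$ poles and*
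$$\big\|\log^+\|\mathcal R_D\|\big\|_{L^2(\mathcal A_R)}\le R^{C_0}.\tag{4}$$
*The threshold for $R$ is uniform over boundaries bounded in a fixed, sufficiently high, $C^j$ norm.*

*Proof.* Write $\gamma-\mathcal T^\omega_D=(\gamma-\mathcal T^e)(1-\mathcal Z)$. The operator $\mathcal T_D^\omega-\mathcal T^e$ vanishes on $\nabla H^1_0$, so by symmetry its range is orthogonal to that space. Hence $\mathcal Z$ is holomorphic outside $\{0,-i\sigma,\Omega_\pm\}$. It maps $L^2$ to $H^1$, so it belongs to the Schatten class $S_4$.

There is a fixed $\omega_0$ with $\|\mathcal Z(\omega_0)\|_{S_4}\le\frac12$. If $\varepsilon_\infty\neq1$, take a pole of $\gamma$. Otherwise take $\omega_0=iy$ with $y$ large, where (1) gives $\|\mathcal Z\|_{S_4}=O(1/y)$. The analytic Fredholm theorem gives meromorphy away from $0$. Near $0$ we have $\mathcal N_D^\omega=O(\omega^2)$, and $0$ is isolated in the spectrum of $\mathcal T^0_D$. Thus $\mathcal R_D=O(1/|\omega|)$.

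For $\Im\omega\geq0$ and $\Re\omega\neq0$, (1) shows that $\Im\gamma$ and $-\Im\mathcal T_D^\omega$ have the same sign. On the positive imaginary axis, $0\le\mathcal T^\omega_D\le1$ and $\gamma\notin[0,1]$. This proves the second assertion.

On $|w|=r$, (P1)–(P3) split $\mathcal Z$ into an operator of $S_4$ norm at most $r^C$ and one of rank at most $r^C$ and norm at most $e^{Cr}$. Put $d=\det(1-\mathcal Z^4)$. Both $|d|$ and $\|d\,(1-\mathcal Z^4)^{-1}\|$ are bounded by $\det(1+|\mathcal Z^4|)$ [10, Ch. V]. Therefore
$$|d|+\|d\,\mathcal R_D\|\le e^{r^C}.$$
Since $|d(\omega_0)|\ge\frac12$, Montel's theorem bounds $\max|d|$ from below on a fixed circle, uniformly in $D$. The three circles theorem then gives $\max_{|w|=r}\log|d|\ge-C\log r$.

The subharmonic functions $R^{-C}\log|d(Rw)|$ on $\frac14<|w|<4$ are thus bounded above, and their maxima on $|w|=1$ are bounded below. Such a family has locally bounded Riesz masses and $L^2$ norms [11, §3.2]. This gives the count and (4). ∎

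We call $r\in[R,2R)$ *good* if the three circles $|w|=r$ are at distance greater than $R^{-C_0-2}$ from the poles. The other radii in $[R,2R)$ have measure at most $1/R$. Hence all large radii outside a set of finite measure are good. By (4) and subharmonicity, $\|\mathcal R_D\|\le e^{r^C}$ on good circles.

## 3. Randomly corrugated particles

Fix a smooth domain $B$ with boundary $\Sigma$ and unit normal $X$. Choose $\tau_0$ so that $(y,\tau)\mapsto y+\tau X(y)$ gives coordinates for $|\tau|<3\tau_0$. For $\rho\in C^\infty(\Sigma)$ with $|\rho|\le\tau_0$, let $B_\rho$ be the domain bounded by the graph $\tau=\rho(y)$. The goal of this section is the following result.

**Proposition 3.1.** *There are absolute constants $L,M_0$ and, for each large $R$, functions $h^R_q\in C^\infty(\Sigma)$ depending linearly on a point $q$ of a unit cube, such that*
$$\|h_q^R\|_{C^j}\le C_jR^{Lj},\qquad\|h_q^R\|_{H^{-j}}\le C_jR^{-2j},\tag{5}$$
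*and the following holds. Fix $\delta>0$ and let $\rho$ range over a bounded subset of $C^\infty(\Sigma)$. If $R$ is large, $0<a\le R^{-M_0}$ and $q$ is uniformly distributed, then with probability at least $1-1/R$ the particle $D'=\delta B_{\rho+ah^R_q}$ satisfies*
$$\|\mathcal R_{D'}\|\le a^{-2}\quad\text{on the three circles }|w|=r,\text{ for every good }r\in[R,2R).\tag{6}$$

A fixed dilation changes only constants, so we take $\delta=1$. Put $D=B_\rho$ and $\Gamma=\partial D$.

Call $\omega\in\mathcal A_R$ *admissible* if $|\Im\gamma|$ and $|\Im(\omega^2\varepsilon)|$ are at least $R^{-K}$. Both functions are nonconstant and rational. By the area formula, the other points have area at most $R^{C_0-K}$, after enlarging $C_0$ independently of $K$. We fix $K=7C_0+12$.

In this section, $A\lesssim A'$ means $A\le R^CA'$ for large $R$, where $C$ depends only on the orders of the derivatives involved. Until the last step, $\omega$ is fixed and admissible.

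### 3.1 Preliminary results

Let $D_\lambda=B_{\rho+\lambda h}$ and $\Psi_\lambda=\mathrm{id}+\lambda\theta$, where $\theta=\zeta(\tau)h(y)X(y)$ and the cutoff $\zeta$ equals one for $|\tau|\le2\tau_0$. The map
$$U_\lambda u=|\det D\Psi_\lambda|^{1/2}u\circ\Psi_\lambda$$
takes $L^2(D_\lambda)$ to $L^2(D)$ and preserves both products.

**Lemma 3.2.** *Let $\mathcal T=\mathcal T^\kappa+\mathcal S$, where $\Im\kappa\geq-C$ and $\mathcal S$ has a smooth kernel. For $\|\lambda h\|_{C^1}$ small,*
$$\|\partial_\lambda^j(U_\lambda\mathcal T_{D_\lambda}U_\lambda^{-1})\|\le C_j\|h\|_{C^1}^j.$$
*The constant is polynomial in $1+|\kappa|$ and in the $C^j$ norm of that kernel.*

*Proof.* On $\mathbb R^3$, the operator $U_\lambda\mathcal T^0U_\lambda^{-1}$ is the orthogonal projection onto $V\operatorname{ran}\mathcal T^0$, where $V=|\det D\Psi_\lambda|^{1/2}D\Psi_\lambda^{-T}$. It equals
$$V\mathcal T^0(\mathcal T^0V^TV\mathcal T^0+1-\mathcal T^0)^{-1}\mathcal T^0V^T,$$
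which is analytic in $\lambda D\theta\in L^\infty$. For $\mathcal N^\kappa+\mathcal S$, differentiate the transported kernel and use (P2) and Schur's test. ∎

**Lemma 3.3.** *Let $m=2N^2+2$ and $q=(q_1,\dots,q_J)\in([0,1]^m)^J$. Consider complex $N\times N$ matrices*
$$\mathsf A_q=\mathsf A_0+\mathsf A_1(q)+\sum_\mu|q_\mu|^2\mathsf Q_\mu,$$
*with $\mathsf A_0$ invertible and $\mathsf A_1$ real-linear. For $0<\vartheta<1$, outside a set of measure $CNJ^2\sqrt m\,\vartheta$,*
$$|\operatorname{tr}(\mathsf A_q^{-1}\mathsf Q_\mu\mathsf A_q^{-1}\mathsf Q_{\mu'})|\le N\vartheta^{-4}\quad\text{for all }\mu,\mu'.$$

*Proof.* In each block $\mathbb R^m$ choose orthonormal vectors $b_\mu,b'_\mu\in\ker\mathsf A_1$. Then $\partial_{b_\mu}\partial_{b'_{\mu'}}\mathsf A_q=0$, so
$$\partial_{b_\mu}\partial_{b'_{\mu'}}\log\det\mathsf A_q=-4(q\cdot b_\mu)(q\cdot b'_{\mu'})\operatorname{tr}(\mathsf A_q^{-1}\mathsf Q_\mu\mathsf A_q^{-1}\mathsf Q_{\mu'}).$$
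On almost every line with direction $b=(b_\mu\pm b'_{\mu'})/\sqrt2$, the determinant is a nonzero polynomial of degree at most $2N$. Hence $|\partial_b^2\log\det\mathsf A_q|\le2N\vartheta^{-2}$ outside a subset of the line of length $4N\vartheta$. The projection of the cube along $b$ has volume $\|b\|_{\ell^1}\le\sqrt{2m}$.

By polarisation, the left side is therefore at most $2N\vartheta^{-2}$ outside a set of measure $CN\sqrt m\,\vartheta$. Likewise $|q\cdot b_\mu|$ and $|q\cdot b'_{\mu'}|$ are at least $\vartheta$ outside a set of measure $C\sqrt m\,\vartheta$. Sum over $\mu,\mu'$. ∎

No bound on $\mathsf A_0$ or $\mathsf A_1$ is needed. This is why the exponential growth of $g_\omega$ does no harm below.

### 3.2 Reduction to a matrix

Let $\iota$ map $\mathbb C^N$ onto the vector polynomials of degree at most $n$, using a real basis that is orthonormal in $L^2(D)$. Let $\mathsf F$ be $\iota^T\mathcal N_D^\omega\iota$ plus a multiple of the identity of size at most $e^{-n}$, chosen to make $\mathsf F$ invertible. Define, through its kernel,
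$$\mathcal T^\flat=\mathcal T^\omega-\iota\mathsf F\iota^T.$$
Put $\kappa=-\omega$ if $\omega$ lies in the lower half of the annulus at infinity, and $\kappa=\omega$ otherwise.

The projection $\iota\iota^T$ reproduces the polynomial kernel in (P3), which therefore cancels in $\mathcal T^\flat$. Jackson's inequality $\|(1-\iota\iota^T)v\|\le Cn^{-1}\|v\|_{H^1}$, (P2) and symmetry give $\|\mathcal T_D^\flat-\mathcal T_D^0\|\le R^C/n$. We take $n\ge R^2$ to be a fixed power of $R$ for which this is at most $R^{-K}/2$. Then $N\lesssim1$, and $\mathcal R^\flat_D=(\gamma-\mathcal T_D^\flat)^{-1}$ has norm at most $2R^K$.

On the $n^{-2}$-neighbourhood of $D$, Markov's inequality gives $\|\iota c\|_{C^j}\lesssim|c|$. Hence $\mathcal T^\flat=\mathcal T^\kappa+\mathcal S$, where the kernel of $\mathcal S$ is symmetric and its $C^j$ norms there are $\lesssim1$.

The operator $\wp(\mathcal T_D^\flat)$ gains one derivative, and $\wp(\gamma)-\wp(z)$ is divisible by $\gamma-z$. Since $|\wp(\gamma)|^{-1}\lesssim1$, induction on $j$ gives
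$$\|\mathcal R_D^\flat\|_{H^j\to H^j}\lesssim1.\tag{7}$$

For $\|\lambda h\|_{C^1}\le R^{-C}$, define the symmetric matrix $\mathsf A(D_\lambda)$ by
$$c^T\mathsf A(D_\lambda)c=c^T\mathsf F^{-1}c-\int_{D_\lambda}\iota c\cdot\mathcal R^\flat_{D_\lambda}\iota c.$$
Lemma 3.2 and the identity $\mathcal R=\mathcal R^\flat+\mathcal R^\flat\iota\mathsf A^{-1}\iota^T\mathcal R^\flat$ on $D_\lambda$ give
$$\|\partial_\lambda^j\mathsf A(D_\lambda)\|\lesssim\|h\|_{C^1}^j\quad(j\ge1),\qquad\|\mathcal R_{D_\lambda}\|\lesssim1+\|\mathsf A(D_\lambda)^{-1}\|.\tag{8}$$
We write $u_c=\mathcal R^\flat_D\iota c$.

**Lemma 3.4.** *If the points $y_\alpha$ form an $R^{-C}$-net of $\Gamma$, with $C$ large enough, then*
$$|c|\lesssim|\mathsf A(D)c|+\max_\alpha|\nu\times u_c(y_\alpha)|.$$

*Proof.* Put $u=u_c$ and $c'=\mathsf A(D)c$. Then $c=\mathsf F(c'+\iota^Tu)$, so
$$(\gamma-\mathcal T_D^\omega)u=\iota\mathsf Fc'=(\mathcal T^\omega_D-\mathcal T_D^\kappa-\mathcal S_D)\iota c'.$$
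Apply $\operatorname{curl}^2-\omega^2$. By (2) and $\kappa^2=\omega^2$,
$$\|(\operatorname{curl}^2-\omega^2\varepsilon)u\|\lesssim|c'|.$$
Subtract from $u$ an $H^2$ extension of its tangential trace. The operator $\operatorname{curl}^2$ with vanishing tangential trace is self-adjoint, so admissibility gives
$$|c|\lesssim\|u\|\lesssim|c'|+\|\nu\times u\|_{H^{3/2}(\Gamma)}.$$
By (7) and interpolation, the last norm is $\lesssim|c|^{1/2}\|\nu\times u\|_{L^\infty(\Gamma)}^{1/2}$. Absorb the factor $|c|^{1/2}$, and use $\|u\|_{C^1}\lesssim|c|$ to pass to the net. ∎

### 3.3 The second shape derivative

For $\xi$ tangent to $\Gamma$, set
$$Q_c(\xi)=\gamma(\xi\cdot u_c)^2-(\gamma-1)(\xi\cdot\xi)(\nu\cdot u_c)^2.$$

**Lemma 3.5.** *With $\tilde h=(X\cdot\nu)h$,*
$$-\tfrac12\partial_\lambda^2\,c^T\mathsf A(D_\lambda)c\big|_{\lambda=0}=\int_\Gamma\tilde h\,P_c\tilde h+O\big(R^C|c|^2\|h\|_{L^2}\|h\|_{H^{1/2}}\big).$$
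*Here $P_c$ is a classical pseudodifferential operator of order one with seminorms $\lesssim|c|^2$. The even part of its principal symbol is $Q_c(\xi)/((2\gamma-1)|\xi|)$.*

*Proof.* Let $u_\lambda=\mathcal R^\flat_{D_\lambda}\iota c$, $u=u_0$ and $M(\lambda)=\int_{D_\lambda}\iota c\cdot u_\lambda$. The function $U_\lambda u_\lambda$ is smooth in $\lambda$ with values in $L^2$, and locally bounded in every $H^j$. It is therefore jointly smooth up to the boundary. Differentiating the equation inside $D$ gives
$$(\gamma-\mathcal T^\flat_D)\dot u=\mathcal T^\flat(\tilde hu\,\delta_\Gamma).$$
By the jump relation, the exterior trace of $\iota c+\mathcal T^\flat(1_Du)$ is $\gamma u-(\nu\cdot u)\nu$. Symmetry then gives
$$M'(0)=\int_\Gamma\tilde h\,\iota c\cdot u+\big(u,\mathcal T^\flat(\tilde hu\,\delta_\Gamma)\big)=\int_\Gamma\tilde h\,\big(\gamma\,u\cdot u-(\nu\cdot u)^2\big).$$

The same formula holds at every $\lambda$, and we differentiate it. Its measure is $h(y)\,dy$ times the Jacobian of the coordinates $(y,\tau)$. Differentiating this Jacobian or the evaluation point produces a factor $h^2$. Differentiating $\nu$ produces $h^2$ or $h\nabla h=\frac12\nabla h^2$, which we integrate by parts. Thus
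$$\tfrac12M''(0)=\int_\Gamma\tilde h\,\big(\gamma u-(\nu\cdot u)\nu\big)\cdot\dot u+O(R^C|c|^2\|h\|_{L^2}^2).$$

Let $v=\mathcal T^0(\tilde hu\,\delta_\Gamma)|_D$. Then $v\in\mathbf W$ and $\|v\|\lesssim|c|\|h\|_{H^{1/2}}$. We have
$$(\gamma-\mathcal T_D^\flat)\Big(\dot u-\frac v{\gamma-1/2}\Big)=(\mathcal T^\flat-\mathcal T^0)(\tilde hu\,\delta_\Gamma)+\frac{(\mathcal T^\flat_D-\mathcal T^e)v}{\gamma-1/2}.$$
The right side has $H^1$ norm $\lesssim|c|\|h\|_{H^{1/2}}$. By (7) and the trace theorem, we may replace $\dot u$ by $v/(\gamma-\frac12)$ within the stated error.

The interior single-layer potential has leading symbol $e^{-|\xi|\operatorname{dist}(\cdot,\Gamma)}/(2|\xi|)$. Hence the map $\tilde hu\mapsto v|_\Gamma$ is pseudodifferential with principal symbol
$$-\frac{(i\xi+|\xi|\nu)(i\xi+|\xi|\nu)^T}{2|\xi|}.$$
Multiplying by $(\gamma u-(\nu\cdot u)\nu)^T$ and by $u/(\gamma-\frac12)$, and taking the even part, proves the lemma. ∎

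### 3.4 Proof of Proposition 3.1

*Step 1: the corrugations.* Take a maximal $R^{-C}$-separated set $\{y_\alpha\}$ in $\Sigma$ whose image in $\Gamma$ is fine enough for Lemma 3.4. We work in a fixed finite atlas. Let $\mu=(\alpha,k)$, with $k\in\{(1,0),(0,1),(1,1)\}$, and let $m=2N^2+2$. Set
$$h^R_q(y)=\sum_\mu\sum_{l=1}^mq_{\mu l}\,\chi\Big(\frac{y-y_{\mu l}}\eta\Big)\cos(\Lambda k\cdot y),$$
where $\chi$ is a fixed bump function. The supports are disjoint and lie within distance $Cm\eta$ of the corresponding $y_\alpha$. The numbers $\eta^{-1}$ and $\Lambda$ are powers of $R$, chosen in Step 3. The exponents hidden in $\lesssim$ do not depend on them. If $\Lambda=R^L$ and $\Lambda\eta\geq R^2$, differentiation and integration by parts give (5).

Put $\epsilon=a^2\Lambda\eta^2$. A pseudodifferential operator acts on an oscillating function by its principal symbol, to leading order. Taylor's formula, (8) and Lemma 3.5 therefore give
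$$\|\mathsf A(D')-\mathsf A_q\|\lesssim\epsilon\,(\eta+\eta^{-C}\Lambda^{-1/2})+(a\Lambda)^3,\tag{9}$$
where
$$\mathsf A_q=\mathsf A_0+\mathsf A_1(q)-\epsilon\sum_\mu|q_\mu|^2\mathsf Q_\mu .$$
Here $\mathsf A_1$ is the exact linear term, and $\mathsf A_0$ is an invertible symmetric matrix as close to $\mathsf A(D)$ as needed. The symmetric matrices $\mathsf Q_\mu$ are given by
$$c^T\mathsf Q_\mu c=\frac{\beta_\mu}{2\gamma-1}\,Q_c(\xi_\mu)\quad\text{at }y_\alpha,\qquad\xi_\mu=\nabla_\Gamma(k\cdot y),$$
with $\beta_\mu$ between two positive constants.

*Step 2: inversion of $\mathsf A_q$.* Put $\mathsf G=\mathsf A_q^{-1}$. By Lemma 3.3, with probability at least $1-R^{-K}$,
$$|\operatorname{tr}(\mathsf G\mathsf Q_\mu\mathsf G\mathsf Q_{\mu'})|\lesssim\epsilon^{-2}\quad\text{for all }\mu,\mu'.$$
A quadratic form on a plane is determined by its values at the three vectors $\xi_\mu$. This includes its values at the complex vectors $e_1\pm ie_2$, where $e_1,e_2$ is an orthonormal tangent frame. At these vectors $\xi\cdot\xi=0$, so $Q_c=\gamma(v^Tc)^2$, with $v$ defined by
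$$v^Tc=(e_1\pm ie_2)\cdot u_c(y_\alpha).$$
Each $vv^T$ is thus a complex combination of three matrices $\mathsf Q_\mu$, with coefficients $\lesssim1$. Since $\mathsf G$ is symmetric, any two such vectors satisfy
$$|v^T\mathsf Gv'|^2=|\operatorname{tr}(\mathsf Gvv^T\mathsf Gv'v'^T)|\lesssim\epsilon^{-2}.$$

For $M_0$ large, $\mathsf A_q-\mathsf A(D)$ can be absorbed in Lemma 3.4. This gives $|c|\lesssim|\mathsf A_qc|+\max_v|v^Tc|$. Taking $c=\mathsf Gv'$ yields $|\mathsf Gv'|\lesssim\epsilon^{-1}$. Taking next $c=\mathsf Gc'$, and using $v^T\mathsf Gc'=c'^T\mathsf Gv$, yields $\|\mathsf G\|\lesssim\epsilon^{-1}$.

*Step 3: the parameters.* Choose $\eta^{-1}$, then $\Lambda$, then $R^{M_0}$, as successively larger powers of $R$. By (9), we can arrange $\|\mathsf G\|\,\|\mathsf A(D')-\mathsf A_q\|\le\frac12$. Then (8) gives
$$\|\mathcal R_{D'}(\omega)\|\le\frac{R^C}{a^2\Lambda\eta^2}\le\frac{a^{-2}}3,$$
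the last inequality by the choice of $\Lambda$.

*Step 4: from points to circles.* The set of points of the three annuli where this bound fails has expected area at most $R^{C_0+1-K}$. With probability at least $1-1/R$, its area is at most $R^{C_0+2-K}$. Around a point of a good circle, average the subharmonic function $\log^+\|\mathcal R_{D'}\|$ over a disc of radius $R^{-C_0-2}$. By (4) and the Cauchy–Schwarz inequality,
$$\log^+\|\mathcal R_{D'}\|\le\log(a^{-2}/3)+R^{3C_0+4+(C_0+2-K)/2}\le\log a^{-2}.$$
Proposition 2.1 applies uniformly to $D'$ when $M_0$ is large, by (5). ∎

## 4. The accumulation points of the resonances

Estimates for $\mathbf G$ are uniform for $x,s$ in compact subsets of the exterior of the particle.

### 4.1 The pole of the permittivity

**Proposition 4.1.** *For every $D$, let $v,v'$ be $L^2(D)$-valued functions that are holomorphic near $-i\sigma$. The integral of $(v',\mathcal R_Dv)$ over a small loop around $-i\sigma$ equals $2\pi i$ times the sum of its residues inside the loop. This sum converges absolutely.*

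*Proof.* Use $z=\gamma(\omega)$ as a coordinate and put $\mathcal L(z)=z-\mathcal T_D^{\omega(z)}$. Real $z$ correspond to imaginary $\omega$, so $\mathcal L(\bar z)=\mathcal L(z)^*$. Also $\mathcal L'(0)-1$ is compact, and $\mathcal L(0)$ is injective by (2).

If $z_j\to0$, $\|u_j\|=1$ and $\mathcal L(z_j)u_j\to0$, then $u_j\rightharpoonup0$, and so $\langle\mathcal L'(0)u_j,u_j\rangle\to1$. Moreover $\Im\mathcal L(z)=\Im z\,(\mathcal L'(0)+O(|z|))$. For small $z$, these facts give
$$\|\mathcal L(z)^{-1}\|\le2/|\Im z|,$$
and $\mathcal L'(z)\geq\frac12$ on $\ker\mathcal L(z)$ when $z$ is real. The poles $z_n$ are therefore real and simple. Their residues are self-adjoint and satisfy $P_n=P_n\mathcal L'(z_n)P_n\geq0$.

Choose $\chi\in C_c^\infty(\mathbb C)$ equal to one near zero, with $0\le\chi\le1$ on $\mathbb R$ and $|\bar\partial\chi|\le C|\Im z|$. For $k\geq0$ and small $b>0$, the Cauchy–Green formula gives
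$$\frac1{2\pi i}\oint z^k\mathcal L^{-1}dz=\sum_n(1-\chi(z_n/b))z_n^kP_n-\frac1\pi\int z^k\,\bar\partial[\chi(z/b)]\,\mathcal L^{-1}\,dA.$$
The last operator has norm $O(b^k)$. For $k=0$, it sends each vector $\mathcal L(0)u$ to $O(b)$, because $\mathcal L^{-1}\mathcal L(0)=O(|z|/|\Im z|)$. As $\mathcal L(0)$ has dense range, it tends to zero strongly.

By positivity, $\sum P_n$ converges strongly, and the contour integral equals $\sum z_n^kP_n$. The Cauchy–Schwarz inequality gives $\sum_n|\langle P_nu,u'\rangle|\le C\|u\|\|u'\|$. It remains to expand $v$, $v'$ and $d\omega/dz$ in powers of $z$. ∎

### 4.2 Surface plasmons of strictly convex particles

Call a strictly convex $D$ *regular* if both operators $\frac12-\mathcal T_D^{\Omega_\pm}$ are injective. In this subsection $z=\gamma-\frac12$.

**Lemma 4.2.** *If $B$ is strictly convex, then $\delta B$ is regular for all but finitely many $\delta$ in each bounded interval. If $D$ is regular, then:*

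1. *for each $J$ there is a polynomial $\tilde u(\omega)$, with coefficients in $C^\infty(\overline D)$, such that $(\gamma-\mathcal T_D^\omega)\tilde u=\Phi_{s,p}+O(|z|^J)$ near $\Omega_\pm$;*
2. *for each $c>0$, $\|\mathcal R_D\|=O(1/|z|)$ as $\omega\to\Omega_\pm$ with $|\Im z|\geq c|z|$.*

*Proof.* Let $P$ be the orthogonal projection onto the kernel of $\frac12-\mathcal T_D^0$. By (P1), this kernel is finite-dimensional and smooth. The self-adjoint operator $\mathcal H=\frac12-\mathcal T_D^0+P$ is injective, and its inverse maps $H^{j+1}$ to $H^j$. Write
$$\tfrac12-\mathcal T_D^k=\mathcal H(1-\mathcal C(k)),\qquad\mathcal C(k)=\mathcal H^{-1}(P+\mathcal N_D^k).$$
The family $\mathcal C$ is entire and gains one derivative, so it is compact.

Suppose $k=e^{i\pi/4}$ and $\mathcal T_D^ku=u/2$. Taking imaginary parts in (1) shows that $1_Du$ is a gradient. Then $\mathcal T_D^ku=u$, so $u=0$. By the analytic Fredholm theorem, $1-\mathcal C(k)$ is invertible outside a closed discrete subset of $\mathbb C$. Dilation replaces $k$ by $\delta k$, which proves the first claim.

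For regular $D$, the operator $\frac12-\mathcal T_D^{\Omega_\pm}$ is invertible on $C^\infty(\overline D)$. Solving successively for Taylor coefficients gives assertion 1. For assertion 2, write
$$\gamma-\mathcal T_D^\omega=(z+\mathcal H)\big(1-(z+\mathcal H)^{-1}\mathcal H\,\mathcal C(\omega)\big).$$
In the sector, $(z+\mathcal H)^{-1}\mathcal H\to1$ strongly. Since $\mathcal C$ is compact, the second factor tends in norm to $1-\mathcal C(\Omega_\pm)$. ∎

The next result shows that the loss $a^{-2}$ in (6) is more than compensated near $\Omega_\pm$.

**Proposition 4.3.** *Let $B$ be regular. Fix $M\geq M_0$, and put $a=R^{-M}$ and $D'=B_{ah_q^R}$. Suppose that $r\in[R,2R)$ and $\|\mathcal R_{D'}\|\le a^{-2}$ on $|\omega-\Omega_\pm|=1/r$. On this circle, $\mathbf G_{D'}$ differs by $O(R^{4L+2-2M})$ from a function holomorphic in the closed disc.*

*Proof.* Let $\mathcal L=\gamma-\mathcal T_B^\omega$ and $\Phi=\Phi_{s,p}$. Let $\mathcal L_h$ and $\Phi_h$ be the corresponding objects for $D'$, transported to $B$, where $h=ah^R_q$. Take $\tilde u$ from Lemma 4.2 with $J\geq2M$. By Lemma 3.2,
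$$\Phi_h-\mathcal L_h\tilde u=F_1+O(a^2R^{2L}),\qquad\|F_1\|=O(aR^L),$$
where $F_1$ is linear in $h$. With $Y=\theta\cdot\nabla+\frac12\operatorname{div}\theta$,
$$F_1=Y(\Phi+\mathcal T_B^\omega\tilde u)-\mathcal T_B^\omega Y\tilde u+\mathcal T^\omega(h\tilde u\,\delta_\Sigma).$$

Pair $F_1$ with $\psi\in H^j(B)$, $j\geq1$. In the last two terms, move $\mathcal T^\omega$ onto $\psi$. Since $\operatorname{div}\theta$ contains no derivative of $h$, integration in $\tau$ and (5) give
$$|(F_1,\psi)|\le C_j\|h\|_{H^{1-j}}\|\psi\|_{H^j}\le C_jaR^{2-2j}\|\psi\|_{H^j}.$$
The operator $Z=\wp(\mathcal T^\omega_B)/\wp(\gamma)$ is symmetric, and $\|Z^j\|_{L^2\to H^j}\le C_jR^j$. Hence $\|Z^jF_1\|\le C_jaR^{2-j}$ for $j\ge1$.

We have $1-Z=\mathcal L\mathcal Q$, where $\mathcal Q$ is a polynomial in $\mathcal T_B^\omega$ of norm $O(R)$. Put $v=\mathcal Q\sum_{j<J'}Z^jF_1$, with $J'\geq M+2$. Then $\mathcal Lv=F_1+O(a^2)$, and consequently
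$$\Phi_h=\mathcal L_h(\tilde u+v)+e,\qquad\|v\|=O(aR^{L+1}),\quad\|e\|=O(a^2R^{2L+1}).$$
Repeat this construction for $\Phi'=\Phi_{x,p'}$. By symmetry,
$$\begin{aligned}(\Phi'_h,\mathcal L_h^{-1}\Phi_h)={}&(\Phi_h',\tilde u)+(\tilde u',\Phi_h)-(\tilde u',\mathcal L_h\tilde u)\\&+(v',\mathcal L_hv)+(v',e)+(e',v)+(e',\mathcal L_h^{-1}e).\end{aligned}$$
The first line is holomorphic in the disc. The second is $O(a^2R^{4L+2})$. ∎

### 4.3 Surface plasmons without convexity

**Proposition 4.4.** *Let $B$ be any smooth domain. For almost every $\delta>0$, there are segments issuing from $\Omega_+$ and $\Omega_-$ that contain no resonance of $\delta B$, and on which $\mathbf G=O(|\omega-\Omega_\pm|^{-1/2})$.*

*Proof.* Rescale to $B$ and put $k=\delta\omega$. Let $\mathcal X$ be the Hilbert space of $H^{-2}$ vector distributions supported in $\overline B$ with zero mean, with norm $\|\Delta^{-1}\cdot\|_{L^2}$. Put $\mathcal Ju=\operatorname{curl}(1_Bu)\in\mathcal X$. We have
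$$g_k-g_0=\frac{ik}{4\pi}-\frac{k^2|x|}{8\pi}+k^3\big(A_1(k,x)+|x|^3A_2(k,x)\big),$$
with $A_1,A_2$ entire. The constant annihilates $\mathcal X$. The kernel $-|x|/(8\pi)$ is the fundamental solution of $\Delta^2$, so it defines the inner product of $\mathcal X$. The last term has order $-6$. By (2),
$$\gamma-\mathcal T_B^k=\gamma-\mathcal T^0_B+k^2\mathcal J^*(1+\mathcal E(k))\mathcal J.$$
Here $\mathcal E$ is entire and $\mathcal E(0)=0$. It gains two derivatives, so it is Hilbert–Schmidt.

Let $V$ be a small sector with vertex $\Omega_\pm$ in which $\Im\gamma$ has the sign of $\Im\Omega_\pm^2$. Let $\omega\in V$, and let $\delta$ lie in a thin complex sector around $(0,\infty)$. Taking imaginary parts shows that
$$\mathcal M=\mathcal J(\gamma-\mathcal T_B^0+k^2\mathcal J^*\mathcal J)^{-1}\mathcal J^*$$
exists and satisfies $\|k^2\mathcal M\|\le C$. Hence $d(\omega,\delta)=\det_2(1+k^2\mathcal M\mathcal E)$ is holomorphic. Uniformly in $\omega$, it is bounded for bounded $\delta$ and tends to one as $\delta\to0$.

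Where $d\neq0$, the resolvent exists and
$$\mathcal J\mathcal R\mathcal J^*=(1+k^2\mathcal M\mathcal E)^{-1}\mathcal M.$$
The incident fields and their conjugates are curls of smooth fields, so they lie in the range of $\mathcal J^*$. For fixed $\delta$, (3) and Carleman's inequality for $\det_2$ give $|\mathbf G|\le C/|d|$.

Take $\omega_j$ on the bisector of $V$, at distance $2^{-j}$ from the vertex. The functions $d(\omega_j,\cdot)$ form a normal family with no identically zero limit. Locally, each is a monic polynomial of bounded degree times a function bounded above and below. Their log-moduli are thus bounded in $L^4_{\rm loc}(0,\infty)$. By the Borel–Cantelli lemma, for almost every $\delta$ we have $|d(\omega_j,\delta)|\geq e^{-\sqrt j}$ for all large $j$.

Fix such a $\delta$. In the $j$th dyadic piece of a smaller sector, Jensen's formula shows that $d$ has $O(\sqrt j)$ zeros. Factoring them out and using Harnack's inequality gives $\log|d|\geq-C\sqrt j\log j$ at distance at least $j^{-2}2^{-j}$ from the zeros. Since $\sum j^{-3/2}<\infty$, almost every ray eventually avoids the excluded discs. Along such a ray, $1/|d|\le C2^{j/2}$ in the $j$th piece. ∎

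## 5. Time domain expansion

### 5.1 Main results

Fix a pulse $f\in C_c^\infty(\mathbb R)$ supported in $[0,T]$, and put $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. The field scattered from the dipole $f(t)p$ at $s$ is
$$\mathbf E^{\rm sca}(x,t)=\frac1{2\pi}\int_{\Im\omega=1}F\,d\omega,\qquad F=e^{-i\omega t}\hat f(\omega)\mathbf G(\omega;x,s)p.$$
A resonance $\Omega$ contributes $\mathbf E_\Omega=-i\operatorname{Res}_\Omega F$, which is $e^{-i\Omega t}$ times a polynomial in $t$. For a simple pole with a single mode $\mathbf e$,
$$\mathbf E_\Omega(x,t)=-i\hat f(\Omega)\,\frac{(\Phi_{s,p},\mathbf e)}{(\mathbf e,\partial_\omega(\gamma-\mathcal T^\omega_D)\mathbf e)}\bigg|_{\omega=\Omega}\mathcal T^\Omega(1_D\mathbf e)(x)\,e^{-i\Omega t}.$$

Let $Z_r$ be the set of resonances with $|\Omega|<r$ and $|\Omega-\Omega_\pm|>1/r$. It consists of at most $r^C$ resonances, together with those near $-i\sigma$, whose contributions are absolutely summable by Proposition 4.1. Define
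$$t_*=T+\max_{y\in\overline D}|s-y|+\max_{y\in\overline D}|x-y|.$$
All statements below are uniform for $t\geq t_*$, $|p|\le1$, and $x,s$ in compact subsets of $\mathbb R^3\setminus\overline D$.

**Theorem 5.1.** *The space of smooth strictly convex domains of all sizes, with the $C^\infty$ topology, contains a dense $G_\delta$ set with the following property. For each $D$ in this set there are radii $r_j\to\infty$ such that, for every $M$,*
$$\mathbf E^{\rm sca}(x,t)=\sum_{\Omega\in Z_{r_j}}\mathbf E_\Omega(x,t)+O(r_j^{-M}).$$
*The set and the radii may depend on $f$, but not on $x,s,p,t$.*

For the other two results we use weights. A weight $\phi$ is prescribed in two small fixed discs $|\omega-\Omega_\pm|<1/r_0$ and equals one elsewhere. We put $\mathbf E^\phi_\Omega=-i\operatorname{Res}_\Omega(\phi F)$. At a simple pole this is $\phi(\Omega)\mathbf E_\Omega$.

By the Paley–Wiener theorem,
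$$\beta(r)=\sup\{|\hat f(\omega)|e^{T\Im\omega}:|\omega|\geq r,\ \Im\omega\le0\}$$
decays superpolynomially. With independent uniform parameters $q^R$, set
$$a_R=\max\big(\beta(R)^{1/4},e^{-(\log R)^2}\big),\qquad h=\sum_{R=2^j\geq R_1}a_Rh^R_{q^R}.$$
By (5), $h$ is smooth, and it is arbitrarily small in $C^\infty$ when $R_1$ is large.

**Theorem 5.2.** *Let $B$ be any bounded connected smooth domain. For almost every $(\delta,h)$, there are angles $\alpha_\pm$ such that the particle $D=\delta B_h$ satisfies*
$$\mathbf E^{\rm sca}=\lim_{\substack{r\to\infty\\ r\ \mathrm{good}}}\ \sum_{\Omega\in Z_r}\mathbf E_\Omega^{\phi_r},\qquad\phi_r(\omega)=\exp\Big(-r^{-1/8}\Big(\frac{e^{i\alpha_\pm}}{\omega-\Omega_\pm}\Big)^{1/4}\Big),$$
*where the root is the principal one.*

**Theorem 5.3.** *Suppose that $\varepsilon_\infty=1$ and that $D$ is regular. Let $A>\sigma$, with no resonance on $\Im\omega=-A$. For every sufficiently large integer $k$, and good $r\to\infty$,*
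$$\mathbf E^{\rm sca}=\sum_{\Omega\in Z_r,\ \Im\Omega>-A}\mathbf E_\Omega^{\psi_r}+O(r^{-k})+O(e^{-A(t-t_*)}),\qquad\psi_r=e^{-r^{-k}(\gamma-1/2)^{-2k}}.$$

By Lemma 4.2, Theorem 5.3 includes all sufficiently small dilates of every strictly convex shape, which is the regime of [2].

### 5.2 Proof of Theorem 5.1

Put
$$I_\pm(r)=-\frac1{2\pi}\oint_{|\omega-\Omega_\pm|=1/r}F\,d\omega .$$
Let $I_\infty(r)$ be the integral of $F/2\pi$ along $(-\infty,-r]$, the lower semicircle of radius $r$, and $[r,\infty)$. If the three circles contain no pole, Propositions 2.1 and 4.1 give
$$\mathbf E^{\rm sca}=\sum_{\Omega\in Z_r}\mathbf E_\Omega+I_+(r)+I_-(r)+I_\infty(r).\tag{10}$$
The resolvent grows polynomially on the real half-lines. On the semicircle, $t\geq t_*$ ensures that $e^{-i\omega t}$ compensates the exponential growth of $\hat f$ and of the two incident fields in (3). Hence, for every $M$,
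$$|I_\infty(r)|\le Cr^5\beta(r)\max_{|\omega|=r}\|\mathcal R_D\|+O(r^{-M}).\tag{11}$$

Let $\mathcal U_j$ be the set of strictly convex domains for which some $r>j$ satisfies the following conditions:

- the three circles contain no pole;
- $\beta(r)\max_{|\omega|=r}\|\mathcal R_D\|<r^{-j}$;
- $\sup|I_\pm(r)|<r^{-j}$, the supremum being over $t\geq0$, $|p|\le1$, and $|x|,|s|\le j$ with $x,s$ at distance at least $1/j$ from $D$.

For large $j$, the set $\mathcal U_j$ is open. Indeed, the transported operators depend continuously on the domain, and $|e^{-i\omega t}|\le1$ on the two small circles.

To prove density, take a nonempty open set of shapes. By Lemma 4.2 it contains a regular domain $B$. By (5), we can choose $M\geq M_0$, with $2M>4L+j+2$, such that $B_{ah_q^R}$ lies in the open set for $a=R^{-M}$, all $q$ and all large $R$.

Proposition 3.1 supplies $q$ and $r\in[R,2R)$ for which (6) holds. For large $R$, the second condition follows from the decay of $\beta$. The third follows from Proposition 4.3, since the holomorphic part integrates to zero.

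Support functions identify the space of shapes with an open subset of $C^\infty(S^2)$, so it is a Baire space. The intersection of the sets $\mathcal U_j$ over all large $j$ is therefore a dense $G_\delta$. For its elements, (10) and (11) prove the theorem. ∎

### 5.3 Proof of Theorem 5.2

Fix $\delta$. At scale $R$, condition on all the other terms of $h$ and call their sum $\rho$. These sums lie in one bounded subset of $C^\infty$. By Proposition 3.1 and the Borel–Cantelli lemma, almost surely (6) holds with $a=a_R$ for all large $R$.

For each $h$, Proposition 4.4 applies to $B_h$ for almost every $\delta$. The events used in these two arguments are measurable in $(\delta,h)$, because the transported operators depend continuously on these parameters. By Fubini's theorem, both conclusions hold for almost every pair. Fix such a pair.

Since $\beta(r)a_R^{-2}\le\beta(R)^{1/2}$, (11) gives $I_\infty(r)\to0$ through good radii. It remains to show that the weighted contributions in each small disc tend to $I_\pm(r_0)$.

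Choose $\alpha_\pm$ so that the cut of $\phi_r$ is the segment of Proposition 4.4. Apply the residue theorem to $\phi_rF$ in the slit annulus $1/r<|\omega-\Omega_\pm|<1/r_0$. There $|\phi_r|\le1$, and $\phi_r\to1$ pointwise.

The outer circle contributes $I_\pm(r_0)+o(1)$. The two sides of the slit cancel in the limit by dominated convergence, since $|\omega-\Omega_\pm|^{-1/2}$ is integrable. On the inner circle,
$$|\phi_rF|\le C\exp\big(-r^{1/8}/\sqrt2+2(\log r)^2\big)\to0.\qquad∎$$

### 5.4 Proof of Theorem 5.3

For $\Im\omega\geq-A$, the free resolvent estimate [9, Theorem 3.1] gives $\|\mathcal T_D^\omega\|\le C_A(1+|\omega|)$, whereas $|\gamma|\sim|\omega|^2/\omega_p^2$. We may therefore shift the line of integration to $\Im\omega=-A$, where it contributes $O(e^{-A(t-t_*)})$. By Proposition 4.1, only the integrals $I_\pm(r_0)$ remain to be expanded.

Put $z=\gamma-\frac12$. Let $S$ be the part of the small disc where $z$ makes an angle less than $\pi/(8k)$ with the real axis. Take $r_0$ large. By Lemma 4.2, all poles in the disc lie in $S$. Moreover $F=F_0+\widetilde F$, where $F_0$ is holomorphic and $\widetilde F=O(|z|^{2k})$ outside $S$. Thus
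$$I_\pm(r_0)=-\frac1{2\pi}\int_{\partial S}\widetilde F\,d\omega.$$

The weighted sum is the corresponding integral of $\psi_r\widetilde F$ over the boundary of $S\cap\{|\omega-\Omega_\pm|>1/r\}$. On the common part of the two contours, $|1-\psi_r|\le r^{-k}|z|^{-2k}$, so the difference there is $O(r^{-k})$. The omitted part of $\partial S$ contributes $O(r^{-2k})$. On the inner arcs, $|\psi_r\widetilde F|\le C\exp(-cr^k+r^C)$, which is negligible for large $k$. ∎

## 6. Concluding remarks

For a generic strictly convex particle, the modal approximation of [2] becomes an identity, with no restriction on size and no frequency cutoff. Convexity is needed only at the two surface plasmon frequencies, where it allows the weights to be removed.

Two questions remain open here. We have not decided whether the unweighted identity holds for every smooth particle, once any modes located exactly at $\Omega_\pm$ are included. Nor have we shown that the grouping can be omitted; the radii in Theorem 5.1 are not effective and may be sparse.
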